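\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\volt}{volt}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tw}{tw}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathscr{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Entropies of fibered branched covers and volumes]{Entropies of fibered $2$-fold branched covers and volumes of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Sakuma and Brooks, a closed orientable $3$-manifold $M$ has, for every large $g$, a $2$-fold branched cover that is hyperbolic and fibers over the circle with fiber of genus $g$. We determine the least entropy of the monodromy up to a universal factor. For large $g$ it is the volume of $M$ divided by $g$, where for non-hyperbolic $M$ the volume means the least volume of a hyperbolic link complement in $M$. We also prove that open books behave differently: $M$ has pseudo-Anosov open books with arbitrarily large pages and bounded normalized entropy exactly when it is a lens space or fibers over the circle.
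\end{abstract}
\maketitle

\section{Introduction}

Throughout this paper $M$ is a closed, connected, orientable $3$-manifold. The branched virtual fibering theorem of Sakuma \cite{Sakuma} turns a genus $g$ Heegaard splitting of $M$ into a $2$-fold branched cover of $M$ that fibers over the circle with fiber of genus $g$. For $g\ge2$, Brooks \cite{Brooks} showed how to make this cover hyperbolic; see also Montesinos \cite{Mon87}. We show that the least possible entropy of the monodromy measures the volume of $M$.

We first fix notation. The mapping torus of a homeomorphism $\phi$ of a surface $S$ is
$$T_\phi=S\times\R\,/\,(z,\theta)\sim(\phi(z),\theta+1).$$
By Thurston's theorem it is hyperbolic precisely when the mapping class of $\phi$ is pseudo-Anosov. In that case $\lambda(\phi)$ denotes the dilatation, $\log\lambda(\phi)$ is the \emph{entropy}, and $\Ent(\phi)=|\chi(S)|\log\lambda(\phi)$ is the \emph{normalized entropy}. Following Hirose and Kin \cite{HK22}, let $\mathcal D_g(M)$ be the set of mapping classes of the closed orientable surface of genus $g$ whose mapping torus is a $2$-fold cover of $M$ branched over a link, and put
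$$\ell_g(M)=\min\{\log\lambda(\phi)\mid \phi\in\mathcal D_g(M)\text{ is pseudo-Anosov}\}.$$

Penner \cite{Penner} showed that the least entropy of all pseudo-Anosov maps in genus $g$ has order $1/g$. Hirose and Kin proved that $\ell_g(M)$ has this order for $M=S^3$ \cite{HK20}, and for several infinite families of $2$-fold branched covers of $S^3$, with constants that depend on $M$ \cite{HK22}. They conjectured the same for all $2$-fold branched covers of $S^3$, and asked whether there is an $M$ for which $\ell_g(M)$ stays away from zero \cite[Conjecture 1.3, Question 1.4]{HK22}.

We determine the dependence of $\ell_g(M)$ on $M$ as well as on $g$. The \emph{topological volume} \cite{BBBMP,KRSTT} is
$$\volt(M)=\min\{\vol(M\setminus L)\mid L\subset M\text{ is a possibly empty hyperbolic link}\}.$$
It is finite and positive for every $M$, and it equals $\vol(M)$ when $M$ is hyperbolic.

\begin{thm}\label{thm_main}
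There is a universal constant $C$ with the following property. For every closed, connected, orientable $3$-manifold $M$ there is $g_0(M)$ such that
$$\frac1C\cdot\frac{\volt(M)}{g}\ \le\ \ell_g(M)\ \le\ C\cdot\frac{\volt(M)}{g}\qquad\text{for all } g\ge g_0(M).$$
\end{thm}

In particular the conjecture of Hirose and Kin is true, and their question has a negative answer. Moreover, a single constant serves all lens spaces, or all Dehn fillings of a given link exterior. For hyperbolic manifolds we also control $g_0(M)$.

\begin{thm}\label{thm_hyperbolic}
There is a universal constant $C$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that if $M$ is hyperbolic and has no closed geodesic shorter than $\varepsilon$, then
$$\frac{\vol(M)}{3\pi(g-1)}\ \le\ \ell_g(M)\ \le\ C\cdot\frac{\vol(M)}{g}\qquad\text{for all } g\ge C_\varepsilon\vol(M).$$
\end{thm}

The lower bound here follows at once from the inequality
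\begin{equation}\label{eq_KM}
\vol(T_\phi)\le3\pi\Ent(\phi),
\end{equation}
which Kojima and McShane \cite{KM} proved for all pseudo-Anosov $\phi$. For individual mapping classes \eqref{eq_KM} has no converse, since Dehn twisting makes the entropy large while the volume stays bounded. Our upper bound says that a converse does hold once one minimizes over the fibered $2$-fold branched covers of a given manifold.

Hirose, Kalfagianni and Kin \cite{HKK} constructed such covers with arbitrarily large volume. Theorem \ref{thm_main} and \eqref{eq_KM} give a result in the opposite direction.

\begin{cor}
For every $M$ and every $g\ge g_0(M)$, some hyperbolic surface bundle of genus $g$ and volume at most $6\pi C\volt(M)$ is a $2$-fold branched cover of $M$.
\end{cor}

Open books give a second way of fibering an arbitrary $3$-manifold, and by Soma \cite{Soma} every $M$ contains a hyperbolic fibered knot. For open books, however, even the order $1/g$ is exceptional. Below, $S^3$ counts as a lens space.

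\begin{thm}\label{thm_openbook}
The following are equivalent.
\begin{enumerate}
\item $M$ has a sequence of open books with pages $F_n$ and pseudo-Anosov monodromies $\phi_n$ such that $|\chi(F_n)|\to\infty$ and $\Ent(\phi_n)$ is bounded.
\item $M$ is a lens space or fibers over the circle.
\end{enumerate}
\end{thm}

For example, in a hyperbolic rational homology sphere, $g$ times the least entropy of a hyperbolic fibered knot of genus $g$ tends to infinity. Two problems remain.

\begin{ques}
Does $g\,\ell_g(M)$ converge as $g\to\infty$?
\end{ques}

\begin{ques}
Suppose that $M$ is not a lens space and does not fiber. Does the least entropy of a hyperbolic fibered knot of genus $g$ in $M$ have order $(\log g)/g$?
\end{ques}

The main difficulty in Theorem \ref{thm_main} is that volume controls only the thick part of a manifold. The Dehn fillings that recover $M$ from the thick part can be arbitrarily complicated, and they must cost no entropy. We build a cusped fibered manifold with an involution, in which each cusp of the thick part is accompanied by cusps that the involution inverts. By the trick of Montesinos \cite{Mon75}, the latter can be filled along any slope without changing the quotient. We use this freedom to find fibers with prescribed boundary slopes and prescribed genus in a controlled part of a fibered cone. The use of fibered cones to produce small entropies goes back to McMullen \cite{McMullen}, and is also the method of \cite{HK20,HK22}.

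Section \ref{sec_back} collects facts on fibered cones and Sakuma's construction, and gives a criterion for a product of two involutions to be pseudo-Anosov. In Section \ref{sec_tri} we pass from volume to triangulations. Section \ref{sec_dumb} contains the main construction, and the three theorems are proved in Section \ref{sec_app}.

\section{Background and preliminaries}\label{sec_back}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$. Up to the end of Section \ref{subsec_proofs}, \emph{bounded} means bounded by a universal constant, and a \emph{finite list} is independent of $M$, unless we say otherwise.

\subsection{Fibered cones}

Let $Y$ be a compact oriented $3$-manifold whose interior is hyperbolic of finite volume. We identify $H_2(Y,\partial Y;\R)$ with $H^1(Y;\R)$ and write $\|\cdot\|$ for the Thurston norm.

\begin{thm}[Thurston \cite{Thurston86}]\label{thm_Thurston}
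The classes of closed $1$-forms that are nonsingular on $Y$ and on $\partial Y$ form finitely many disjoint open convex cones, the \emph{fibered cones}. The norm is linear on the closure of each. An integral class $x$ in a fibered cone is represented by a fiber of Euler characteristic $-\|x\|$, which is connected if $x$ is primitive.
\end{thm}

\begin{thm}[Fried \cite{Fried79,Fried82}]\label{thm_Fried}
Let $\CC$ be a fibered cone.
\begin{enumerate}
\item There is a continuous function $\ent:\CC\to(0,\infty)$, homogeneous of degree $-1$, whose value at a primitive integral class is the entropy of the monodromy. The function $1/\ent$ is concave and tends to zero at the boundary of $\CC$.
\item There is a flow on $Y$, tangent to $\partial Y$, such that each fiber in $\CC$ is isotopic to a cross section whose first return map is pseudo-Anosov.
\end{enumerate}
\end{thm}

For the case $\partial Y\ne\emptyset$ see also \cite{McMullen} and \cite[Appendix A]{Landry}.

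\begin{lem}\label{lem_cap}
Let $\omega\in\CC$ and $y\in\overline\CC$ be integral classes, and let $n\ge2$. Suppose that $x=n\omega+y$ is primitive and that its fiber has at most $n/2$ boundary circles on each torus of $\partial Y$. Then capping off the boundary circles gives a pseudo-Anosov map of a closed surface, with entropy at most $\ent(\omega)/n$.
\end{lem}

\begin{proof}
Concavity and homogeneity give $\ent(x)\le\ent(n\omega)=\ent(\omega)/n$. On a boundary torus, let $o$ be a closed orbit of the flow traced by the endpoint of a stable prong. Classes in $\CC$ are positive on $o$, so $x(o)\ge n\omega(o)\ge n$. The monodromy permutes the boundary circles on this torus cyclically, so each has at least two prongs. Hence the capped map is pseudo-Anosov with the same dilatation.
\end{proof}

\subsection{Branched virtual fibering}\label{subsec_sakuma}

A \emph{diagram} $(\Sigma,\alpha,\beta)$ is a closed oriented surface with two transverse multicurves, each of which cuts it into planar surfaces. These are the \emph{$\alpha$-pieces} and the \emph{$\beta$-pieces}. The components of $\Sigma\setminus(\alpha\cup\beta)$ are the \emph{regions}. Let $H_\alpha$ be the handlebody bounded by $\Sigma$ in which the curves of $\alpha$ bound disks. The disks cut it into balls $B(W)$, one for each $\alpha$-piece $W$. We use the same notation for $\beta$.

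An orientation-reversing involution of $\Sigma$ is \emph{adapted} to $\alpha$ if it restricts to a reflection of each curve of $\alpha$. Let $\sigma$ be adapted to $\alpha$, let $\tau$ be adapted to $\beta$, and put $\phi=\tau\sigma$. Then $T_\phi$ has the orientation-preserving involution
$$\iota[z,\theta]=[\sigma z,-\theta]=[\tau z,1-\theta].$$
Its quotient is $\Sigma\times[0,\frac12]$ with the identifications $(z,0)\sim(\sigma z,0)$ and $(z,\frac12)\sim(\tau z,\frac12)$. We identify $\Sigma$ with the level $\frac14$. The next lemma is Sakuma's construction \cite{Sakuma}; see also \cite[Theorem 9.1]{KS}.

\begin{lem}\label{lem_sakuma}
We have $T_\phi/\iota=H_\alpha\cup_\Sigma H_\beta$. If $z$ is an interior point of an $\alpha$-piece $W$ and $\sigma z\ne z$, then the image of $\{z,\sigma z\}\times[0,\frac14]$ is an unknotted arc in $B(W)$. The corresponding statement holds for $\tau$.
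\end{lem}

\begin{proof}
The involution $\sigma$ preserves the two sides of each curve of $\alpha$. So it acts on each piece $W$ as a reflection whose mirror meets every boundary circle, and $W/\sigma$ is a disk. The image of $W\times[0,\frac14]$ is $(W/\sigma)\times[-\frac14,\frac14]$, with the boundary rectangles over the mirror arcs folded in half. This is a ball in which the vertical arcs are unknotted. For each $a\in\alpha$, the image of $a\times[0,\frac14]$ is a disk bounded by $a$.
\end{proof}

\subsection{A criterion for pseudo-Anosov products of involutions}

Suppose that every region of the diagram is a polygon with at least four sides. Then $\alpha$ and $\beta$ are in minimal position, and every curve of each crosses the other. Let $S$ be obtained from $\Sigma$ by removing finitely many open disks, called \emph{holes}, which miss $\alpha\cup\beta$ and are permuted by $\sigma$ and $\tau$.

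We recall annular projections \cite[Section 2.4]{MM}. For an essential curve $a\subset S$, let $S_a$ be the annular cover of the interior of $S$, compactified by means of a finite area hyperbolic metric. Consider arcs joining the two boundary circles of $S_a$, up to isotopy fixing the endpoints. The distance between two different arcs is one plus their interior intersection number. If the multicurves $x,y$ cross $a$, then $d_a(x,y)$ is the diameter of the set of such arcs that are lifts of $x$ or $y$. This function satisfies the triangle inequality, is invariant under homeomorphisms of $S$, and has $d_a(x,x)\le1$. We write $\tw_a$ for the Dehn twist about $a$.

\begin{lem}\label{lem_annular}
Let $x$ be a multicurve that crosses $a$.
\begin{enumerate}
\item If $f$ is a product of powers of Dehn twists about the curves of a multicurve containing $a$, and $e$ is the exponent of $\tw_a$, then $\bigl|d_a(x,fx)-|e|\bigr|\le4$.
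\item If a curve $b$ crosses $a$ and $d_a(x,b)\ge10$, then $x$ crosses $b$ and $d_b(x,a)\le4$.
\end{enumerate}
\end{lem}

Both facts are known. The second is Behrstock's inequality \cite{Behrstock}, with uniform constants as in Leininger's argument \cite{Mangahas}. We recall the proofs because the uniformity matters.

\begin{proof}
(1) The lift of $f$ to $S_a$ is the $e$-th power of the twist about the core, composed with a homeomorphism that fixes an arc joining the two boundary circles. (Take an arc that meets no lift of the multicurve except the core.) The first map moves every arc by $|e|$, and the second by at most $2$.

(2) Let $h$ generate the stabilizer of a lift $\tilde a\subset\mathbb H^2$. There are lifts $\tilde x,\tilde b$ such that both $\tilde x$ and $\tilde a$ cross $h^{-1}\tilde b$, $\tilde b$ and $h\tilde b$. The geodesics $h^{\pm1}\tilde b$ cut off two intervals at infinity, on opposite sides of $\tilde b$. Since $b$ is simple, each interval is disjoint from its translates under the stabilizer of $\tilde b$. Both $\tilde x$ and $\tilde a$ join these two intervals, so their images in $S_b$ cross at most once.
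\end{proof}

\begin{prop}\label{prop_criterion}
Suppose that
\begin{equation}\label{eq_twisted}
d_a(\beta,\sigma\beta)\ge30\ \text{ for all }a\in\alpha,\qquad d_b(\alpha,\tau\alpha)\ge30\ \text{ for all }b\in\beta.
\end{equation}
Then $\phi=\tau\sigma$ is pseudo-Anosov on $S$, unless $S$ contains a non-empty essential multicurve that misses $\alpha\cup\beta$ and is preserved up to isotopy by both $\sigma$ and $\tau$.
\end{prop}

\begin{proof}
Put $A_{2j}=\phi^j\alpha$ and $A_{2j+1}=\phi^j\beta$. Since $A_{-1}=\sigma\beta$ and $A_2=\tau\alpha$, we have $d_a(A_{j-1},A_{j+1})\ge30$ for all $a\in A_j$. Choose curves $c_j\in A_j$ for $j\ge0$ so that $c_{j+1}$ crosses $c_j$. We claim that for $j\ge1$ the curve $c_0$ crosses $c_j$ and $d_{c_j}(c_0,c_{j-1})\le4$. This is clear for $j=1$. If it holds for $j$, then $d_{c_j}(c_0,c_{j+1})\ge28-4$, and Lemma \ref{lem_annular}(2) gives it for $j+1$. Hence $\phi$ has infinite order.

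Suppose that $\phi$ is not pseudo-Anosov. Then its canonical reduction system $R$ is non-empty. Both involutions conjugate $\phi$ to $\phi^{-1}$, so both preserve $R$. Suppose that $R$ crosses some $a\in\alpha$, and let $b\in\beta$ cross $a$. Since $d_a(R,\beta)=d_a(R,\sigma\beta)$, we have $d_a(R,\beta)\ge15$ and $d_a(R,b)\ge14$. Hence $R$ crosses $b$ and $d_b(R,a)\le4$. But the same argument with $\tau$ gives $d_b(R,a)\ge14$. So $R$ does not cross $\alpha$, and by symmetry it does not cross $\beta$.
\end{proof}

\begin{lem}\label{lem_twist}
Condition \eqref{eq_twisted} can be achieved by conjugating $\sigma$ by $\prod_{a\in\alpha}\tw_a^{e_a}$ and $\tau$ by $\prod_{b\in\beta}\tw_b^{e_b}$, with all exponents in $\{0,40\}$.
\end{lem}

\begin{proof}
Put $e_a=0$ if $d_a(\beta,\sigma\beta)\ge40$, and $e_a=40$ otherwise. Let $f=\prod\tw_a^{e_a}$. Since $\sigma$ reverses orientation and preserves each $a$, the map $f\sigma f^{-1}$ is isotopic to $f^2\sigma$. By Lemma \ref{lem_annular}(1), $d_a(\beta,f^2\sigma\beta)\ge36$ in both cases. We treat $\tau$ in the same way.
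\end{proof}

\section{Economical triangulations}\label{sec_tri}

The \emph{valence} of a triangulation is the largest number of top-dimensional simplices that share a vertex. Whenever we extend a triangulation from the boundary of a manifold, we make the boundary a full subcomplex, so that gluing produces simplicial complexes.

We start from the argument of J{\o}rgensen and Thurston \cite{Notes}, which was worked out in detail by Kobayashi and Rieck \cite{KR}. We need an equivariant version with bounded valence.

\begin{lem}\label{lem_JT}
Let $N$ be an orientable hyperbolic $3$-manifold of finite volume, and let $G$ be a group of orientation-preserving isometries of order at most $2$. There is a $G$-invariant compact submanifold $Z\subset N$ with the following properties.
\begin{enumerate}
\item $N\setminus Z$ is equivariantly isotopic to a disjoint union of standard neighborhoods of the cusps and of some simple closed geodesics.
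\item $Z$ has a $G$-invariant triangulation of bounded valence with $\lesssim\vol(N)$ tetrahedra.
\item If $N$ is closed and has no closed geodesic shorter than $\varepsilon$, then each torus of $\partial Z$, with its triangulation and its meridian slope, belongs to a finite list depending only on $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a Margulis constant. In each cusp of the thin part, and in each Margulis tube of radius at least $4$, let $U$ be the set of points at distance at least $2$ from the thick part. The lifts $\tilde U\subset\mathbb H^3$ are horoballs and tubes of radius at least $2$, and they are at least $4$ apart. The complement of the sets $U$ lies within distance $4$ of the thick part. On the $10$-neighborhood of the thick part, the injectivity radius has a universal positive lower bound. Fix a universal $\delta>0$ that is much smaller than this bound and than $1$. By a \emph{net} in a $G$-invariant set we mean the $G$-orbit of a maximal $\delta$-separated subset.

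Take a net in the union of the tori $\partial U$. For each lift $\tilde U$, let $\tilde Q$ be the intersection of the half-spaces that contain $\tilde U$ and are tangent to it at lifts of net points. The principal curvatures of $\partial\tilde U$ lie between $\tanh2$ and $\coth2$. Hence, for small $\delta$, the convex polyhedron $\tilde Q$ lies within distance $1$ of $\tilde U$, and each face lies within bounded distance of its point of tangency. In particular a unit ball meets boundedly many faces. Let $Z$ be the complement in $N$ of the interiors of the images of all $\tilde Q$. Pushing along the rays normal to $\partial U$ proves (1).

Take a net in the $6$-neighborhood of the thick part. It has $\lesssim\vol(N)$ points. The Voronoi cells that meet $Z$ are embedded convex polyhedra of diameter at most $2\delta$. Cut each of them along the planes of those faces of $\partial Z$ that meet it. We get $\lesssim\vol(N)$ convex polyhedra, each of which has boundedly many faces and meets boundedly many others, and $Z$ is a union of some of them. The $2$-dimensional intersections of pairs of polyhedra are convex polygons. Subdivide the sides of these polygons at all corners of polygons that lie on them. Then cone off each polygon in $Z$, and after that each polyhedron in $Z$, from interior points chosen equivariantly. This proves (2).

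Under the hypothesis of (3), the radius and the core length of each tube are bounded in terms of $\varepsilon$. So is the number of triangles in each torus of $\partial Z$. A plane orthogonal to the axis of $\tilde U$ meets $\partial\tilde Q$ in a meridian. It meets each triangle in a connected set, and the number of triangles that it meets is bounded in terms of $\varepsilon$. This proves (3).
\end{proof}

The boundary components of $Z$ may be large. The next lemma shrinks them at linear cost. We use the following standard consequence of the separator theorems \cite{LT,GHT}: for each $\eta>0$ there is $R$ such that any graph with $v$ vertices embedded in the sphere or the torus has a set of at most $\eta v$ vertices whose deletion leaves components with at most $R$ vertices.

\begin{lem}\label{lem_collar}
For each $D$ there is $D'$ with the following property. Let $T$ be a sphere or a torus, triangulated with $v$ vertices and valence at most $D$. Then the triangulation extends from $T\times\{0\}$ to a triangulation of $T\times[0,1]$ with valence at most $D'$, at most $D'v$ tetrahedra, and at most $D'$ triangles in $T\times\{1\}$.
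\end{lem}

\begin{proof}
Consider a compact connected orientable surface of genus at most one whose boundary is non-empty and is divided into $e$ edges. It has a triangulation extending this division, with at most $ce$ vertices and valence at most $c$, where $c$ is universal. Indeed, each boundary circle can be joined to a circle of three edges by an annulus, made by cutting a hole in one triangle of a zigzag triangulation of a polygon. The rest can be assembled from standard disks and pairs of pants.

We may assume that $D\ge3c$. Put $\eta=1/(8cD)$, and take $R$ and a set $V_0$ of at most $\eta v$ vertices of $T$ as above. Suppose that $v>R$. Group the polygons of the dual cell decomposition into \emph{patches}, one for each vertex in $V_0$ and one for each component left after deleting $V_0$. A patch is a connected subsurface with non-empty boundary, and at most three patches meet at a point. In the barycentric subdivision $T'$, the boundaries of the patches have at most $4D\eta v$ edges in total. Retriangulate each patch as in the first paragraph. This gives a triangulation $T''$ of $T$ with at most $v/2$ vertices and valence at most $D$.

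Join $T$ to $T'$ by a layer of prisms, triangulated in a fixed way. Join $T'$ to $T''$ by a second layer, as follows. Cone off the square over each boundary edge of a patch. For a patch $P$, the boundary of $P\times[0,1]$ is now triangulated, and the number of possibilities is bounded in terms of $D$. For each possibility fix an extension to $P\times[0,1]$.

The valence of the two layers, and their number of tetrahedra divided by $v$, are bounded in terms of $D$. Repeat the step until at most $R$ vertices remain. The total number of tetrahedra is bounded by a geometric series.
\end{proof}

\begin{prop}\label{prop_economical}
There is a universal constant $C_0$ with the following property. Let $N$ be a hyperbolic link complement in $M$, or a hyperbolic $2$-fold branched cover of $M$. Then $M$ contains a possibly empty link whose exterior $X$ has a triangulation with $\lesssim\vol(N)$ tetrahedra, valence at most $C_0$, and at most $C_0$ triangles in each boundary torus.

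If $N=M$ has no closed geodesic shorter than $\varepsilon$, then each torus of $\partial X$, with its triangulation and its meridian slope, belongs to a finite list depending only on $\varepsilon$.
\end{prop}

We call a triangulation of a link exterior \emph{economical} if it satisfies the two bounds by $C_0$.

\begin{proof}
In the first case let $G$ be trivial. In the second let $G$ be the deck group. A smooth action of a finite group on a hyperbolic $3$-manifold of finite volume is conjugate to an isometric one \cite{BLP,DL}, so Lemma \ref{lem_JT} applies. After two barycentric subdivisions, the triangulation of $Z$ descends to $Z/G\subset M$. The quotient of an invariant tube is a solid torus or a ball, according as the orientation of its core is preserved or reversed. So $M$ is obtained from $Z/G$ by attaching solid tori and balls. Attach the collar of Lemma \ref{lem_collar} to each component of $\partial(Z/G)$, and cone off the boundary spheres. The last assertion follows from Lemma \ref{lem_JT}(3), if we use one fixed collar for each triangulated torus.
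\end{proof}

\section{Heegaard diagrams with dumbbells}\label{sec_dumb}

In this section $X\subset M$ is a link exterior with an economical triangulation by $t$ tetrahedra. Its boundary tori are $T_i$ for $i\in I$, and $s_i$ is the meridian slope on $T_i$. The set $I$ may be empty.

\subsection{The diagram}\label{subsec_diagram}

For each of the finitely many triangulated tori that can occur, fix two essential simple cycles of the dual graph with different slopes. Fix also disjoint neighborhoods of these slopes in the circle of all real slopes. Let $m_i\subset T_i$ be one of the two cycles, chosen so that its neighborhood does not contain $s_i$. Let $M_0$ be the manifold obtained by filling $X$ along the $m_i$.

Next remove an open unknotted solid torus from the interior of each tetrahedron. Call the new boundary tori $T_j$, where $j$ runs over a set $J$ with $|J|=t$. Retriangulate what remains of each tetrahedron by one fixed pattern, chosen so that the meridian of the removed solid torus is a simple cycle $m_j$ of the dual graph of $T_j$. The indices in $I$ will serve to recover $M$, and those in $J$ to adjust the genus.

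Cone off all the tori $T_i$, $i\in I\cup J$. In the resulting complex, let $\Sigma$ be the boundary of a regular neighborhood of the $1$-skeleton. Let $\beta$ consist of the curves in which $\Sigma$ meets the triangles. The boundaries of the disks dual to the edges cut $\Sigma$ into the links of the vertices, with a disk removed about each vertex of the link. The curves of $\beta$ cut these further into hexagons, which are the truncated triangles of the links. The links of the cone points are the tori $T_i$, and all other links are spheres. So we may regard $m_i$ as a curve in $\Sigma$. Let $\alpha$ consist of the boundaries of the disks dual to the edges, together with all the $m_i$.

Then $(\Sigma,\alpha,\beta)$ is a diagram with
$$H_\alpha\cup_\Sigma H_\beta=M_0,\qquad|\chi(\Sigma)|\lesssim t.$$
The curve $m_i$ cuts each hexagon that it crosses into a square and a hexagon. So all regions are squares or hexagons, and every piece consists of boundedly many regions.

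For each $i\in I\cup J$ choose a hexagon crossed by $m_i$. Its two parts lie in one $\alpha$-piece $W_i$ and in one $\beta$-piece $W_i'$. In $M_0$, the ball $B(W_i)$ is glued to itself along the disk bounded by $m_i$, and becomes the solid torus that fills $T_i$. The ball $B(W_i')$ is attached to it along the chosen hexagon. Their union $V_i$ is again a solid torus. The $V_i$ are pairwise disjoint, except that balls $B(W_i')$ could a priori share a disk; this does not happen, since a face shared by tetrahedra with different cone points would lie in two of the tori $T_i$.

Fix smooth, dihedrally symmetric Riemannian metrics on a square and a hexagon that are flat near the boundary and have right angles and geodesic sides of length one. They give a metric on $\Sigma$, in which the curves of $\alpha$ and $\beta$ have flat annular neighborhoods of a fixed width.

\subsection{Dumbbells and admissible involutions}

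A \emph{dumbbell} consists of two disjoint disks and an arc joining them. For each $i\in I\cup J$, place one dumbbell in each of the two parts of the chosen hexagon, in a standard position away from the flat annuli. Call their arcs $z_i$ and $z_i'$. For $i\in I$ we name the disks: $z_i$ runs from $r_i$ to $p_i$, and $z_i'$ runs from $r_i'$ to $q_i$. Let $S$ be the surface obtained from $\Sigma$ by removing the interiors of all these disks. Thus
\begin{equation}\label{eq_chi}
|\chi(S)|=|\chi(\Sigma)|+4|I|+4t\lesssim t.
\end{equation}

Let $\Delta\subset\R^2$ be the disk of radius $3$ about the origin, and let $\rho$ be its reflection in the horizontal axis. We use four models of a pair of dumbbells in $\Delta$. Their disks are round disks of radius $1/10$ about the ends of the following arcs, where an arrow denotes a straight segment.
$$\begin{array}{c|c|c}
\text{model}&z_i&z_i'\\ \hline
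i\in I,\ \sigma&(1,0)\to(0,1)&(-1,0)\to(0,-1)\\
i\in I,\ \tau&(-1,0)\to(0,1)&(1,0)\to(0,-1)\\
i\in J,\ \sigma&\text{upper semicircle of radius }2&(-1,0)\to(1,0)\\
i\in J,\ \tau&(-1,0)\to(1,0)&\text{upper semicircle of radius }2
\end{array}$$

A pair of smooth involutions $(\sigma,\tau)$, adapted to $\alpha$ and $\beta$, is \emph{admissible} if the following holds for each $i\in I\cup J$. There is an orientation-preserving embedding of $\Delta$ in $W_i$, missing the flat annuli about $\alpha$, which carries the $\sigma$-model onto the two dumbbells and conjugates $\rho$ to $\sigma$. Likewise there is such an embedding in $W_i'$, for $\beta$ and $\tau$. The two images of $\Delta$ contain the same dumbbells but connect them by different routes. One goes around the torus $T_i$, and the other crosses $m_i$.

We call the pair \emph{uniform} if the pieces, together with their involutions and these embeddings, belong to a finite list up to isometry. A uniform pair has bounded Lipschitz constants.

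\begin{lem}\label{lem_exist}
There is a uniform admissible pair.
\end{lem}

\begin{proof}
On the flat annulus about each curve of $\alpha$, let $\sigma$ be the isometric reflection in one of the arcs of $\beta$. There are finitely many isometry types of pieces with these data, and we make one choice for each type. The embeddings of $\Delta$ exist, because any two orientation-preserving embeddings of a pair of disjoint disks in a connected surface are isotopic. What remains of a piece is a planar surface with a reflection given near each boundary circle. It is diffeomorphic to a sphere with round holes centered on the equator, in such a way that the given reflections become the equatorial one. This defines $\sigma$, and $\tau$ is defined in the same way.
\end{proof}

For an admissible pair, both involutions exchange $p_i$ and $q_i$ for each $i\in I$, and preserve every other hole. So $\phi=\tau\sigma$ preserves every hole. Let $Y\subset T_\phi$ be the mapping torus of $\phi|_S$. It has one boundary torus for each hole.

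\begin{lem}\label{lem_quotient}
The quotient $Y/\iota$ is homeomorphic to $X$ with finitely many open balls removed. For $i\in I$, the tori of $p_i$ and $q_i$ are exchanged by $\iota$ and map homeomorphically to $T_i$. Fill these tori along the preimages of $s_i$, and fill all other tori of $\partial Y$ along arbitrary slopes. Then the result is a $2$-fold branched cover of $M$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_sakuma} we have $T_\phi/\iota=M_0$. The holes $p_i,q_i$ sweep out a neighborhood of a knot $\gamma_i$ that meets each of $B(W_i)$ and $B(W_i')$ in an unknotted arc. The second arc can be pushed into the chosen hexagon, where it crosses $m_i$ once. Hence $\gamma_i$ is a core of $V_i$, and the exterior of $\bigcup_{i\in I}\gamma_i$ is $X$.

Every other hole sweeps out an invariant solid torus in $T_\phi$ whose quotient is a ball. On its boundary $\iota$ has four fixed points, so it is conjugate to $-\mathrm{id}$. This involution extends over the solid torus of any Dehn filling, with quotient a ball and with two arcs as fixed set \cite{Mon75}. The last assertion follows.
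\end{proof}

\subsection{Staircase surfaces}

Let $F=S\times\{0\}$ be the fiber of $Y$, cooriented by the vertical flow $\partial/\partial\theta$. On each boundary torus, let $\mu$ denote the class of the oriented boundary of $F$. A \emph{longitude} is a curve on that torus meeting $\mu$ once. The following surfaces are similar to the cross-cut surfaces of Cooper, Long and Reid \cite{CLR}.

\begin{lem}\label{lem_stair}
An admissible pair determines properly embedded surfaces $E_i$ $(i\in I\cup J)$ and $E_j'$ $(j\in J)$ in $Y$. Each has Euler characteristic $-2$ and is isotopic to a surface positively transverse to the vertical flow. Their boundaries are as follows.
\begin{enumerate}
\item For $i\in I$, $\partial E_i$ consists of one longitude on each of the tori of $p_i,q_i,r_i,r_i'$. The involution $\iota$ preserves $E_i$ and $F$, and reverses their coorientations.
\item For $j\in J$, $\partial E_j$ consists of a longitude on each torus at an end of $z_j$, and a curve of class $\mu$ on each torus at an end of $z_j'$. The same holds for $E_j'$ with $z_j$ and $z_j'$ exchanged.
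\end{enumerate}
\end{lem}

\begin{proof}
Put $c=z_i\cup z_i'$ for $E_i$ with $i\in I$. For $j\in J$, put $c=z_j$ for $E_j$ and $c=z_j'$ for $E_j'$. Let $P_\sigma$ be the part of $S$ enclosed by $c\cup\sigma c$ in the $\sigma$-model, and define $P_\tau$ similarly. For $i\in I$, both are squares with truncated corners. For $j\in J$, one of the involutions fixes $c$ and its set is empty, while the other set is a disk with two holes. The surface is the image in $Y$ of
$$\bigl(\sigma c\times[-\tfrac12,0]\bigr)\ \cup\ \bigl(P_\sigma\times\{0\}\bigr)\ \cup\ \bigl(c\times[0,\tfrac12]\bigr)\ \cup\ \bigl(P_\tau\times\{\tfrac12\}\bigr).$$
It closes up because $\sigma c\times\{-\frac12\}$ is identified with $\tau c\times\{\frac12\}$. It is embedded and $\iota$-invariant. For $i\in I$ it consists of two horizontal disks and four vertical bands. For $j\in J$ it consists of a horizontal disk with two holes and one vertical band. This gives the Euler characteristic and the boundary curves.

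We check that the horizontal parts at the bottom and at the top of each band lie on opposite sides of the band. For $i\in I$, the table shows that $P_\sigma$ lies to the left of both arcs of $c$ and $P_\tau$ lies to their right. The other two bands are the images of these two under $\iota$. For $E_j$, the band $z_j\times[0,1]$ joins $P_\sigma\times\{0\}$ to $\tau P_\sigma\times\{1\}$, and $\tau$ exchanges the sides of $z_j$. The case of $E_j'$ is symmetric. So we can coorient all horizontal parts upwards, and tilt the bands slightly to make the surface positively transverse to the flow.
\end{proof}

For $i\in I$, let $\mu_i,\nu_i\in H_1(T_i;\Z)$ be the images of the oriented boundaries of $F$ and $E_i$ on the torus of $p_i$. They form a basis, and $\mu_i$ has the slope of $m_i$.

\begin{thm}\label{thm_construction}
There is an admissible pair $(\sigma,\tau)$ with the following properties.
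\begin{enumerate}
\item The map $\phi=\tau\sigma$ is pseudo-Anosov on $S$, and its entropy is bounded.
\item For each $i\in I$, the slope $s_i$ is represented by $b_i\mu_i+a_i\nu_i$, where $a_i,b_i$ are coprime and $b_i\ge2a_i>0$. The triangulated torus $T_i$ with the basis $\mu_i,\nu_i$ belongs to a finite list.
\item Let $\CC$ be the fibered cone of $Y$ containing $\omega=[F]$. The class of each surface of Lemma \ref{lem_stair} lies in $\overline\CC$ and has Thurston norm $2$.
\end{enumerate}
\end{thm}

\begin{proof}
Start with the pair of Lemma \ref{lem_exist}. The basis $\mu_i,\nu_i$ is determined inside $V_i$ by the data on $W_i$ and $W_i'$, so it belongs to a finite list. Since $s_i$ lies outside a fixed neighborhood of $m_i$, we can write $s_i=b\mu_i+a\nu_i$ with $a>0$ and $|b/a|$ bounded.

Let $\delta_i$ be the boundary of a small disk neighborhood of the dumbbell $r_i\cup z_i\cup p_i$. The twist $f=\tw_{\delta_i}$ is supported away from the dumbbells and the flat annuli. Hence $(f\sigma f^{-1},\tau)$ is admissible, with the embedding of the $\sigma$-model composed with $f$.

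\medskip\noindent\textbf{Claim.} This change replaces $\nu_i$ by $\nu_i\pm\mu_i$, and leaves $\mu_i$ and the other bases unchanged.

\medskip
Indeed, $f^{-1}\times\mathrm{id}$ induces a homeomorphism from the new handlebody $H_\alpha$ to the old one. It matches the tubes about the arcs $\gamma_i\cap H_\alpha$, and the arcs of $\nu_i$ on them. It restricts to $f^{-1}$ on $\Sigma$. We correct it to the identity on $\Sigma$ by composing with the twist along a boundary parallel disk bounded by $\delta_i$, and then extend by the identity of $H_\beta$. That disk meets $\gamma_i$ exactly once and misses the other knots. So the correction adds one meridian to $\nu_i$, which proves the claim.

Conjugating $\sigma$ by a bounded power of each $\tw_{\delta_i}$, we obtain (2). Now apply Lemma \ref{lem_twist} on $S$, with twists supported in the flat annuli. This changes the involutions only inside those annuli, and the handlebodies only near the disks bounded by $\alpha$ and $\beta$. So admissibility and (2) are preserved. All exponents used are bounded, so the pair is still uniform.

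We apply Proposition \ref{prop_criterion}. An essential curve of $S$ that misses $\alpha\cup\beta$ lies in a region, so it is the boundary of a neighborhood of a dumbbell. It suffices to show that for each such curve, one of the involutions sends it to a curve that is not of this kind. For $i\in I$, the involution $\sigma$ sends the pairs of holes $\{r_i,p_i\}$ and $\{r_i',q_i\}$ to $\{r_i,q_i\}$ and $\{r_i',p_i\}$, which belong to no dumbbell. For $j\in J$, the arcs $z_j$ and $\sigma z_j$ join the same two holes. They are not isotopic, since they divide $S$ into a disk with two holes and a surface of positive genus. The same holds for $z_j'$ and $\tau z_j'$. Hence $\phi$ is pseudo-Anosov. Its dilatation is the growth rate of the length of an essential curve, which is at most the Lipschitz constant of $\phi$. This proves (1).

Let $E$ be one of the surfaces of Lemma \ref{lem_stair}. The oriented sum of $n\ge1$ copies of $F$ and $k\ge0$ copies of $E$ is a cross section of the vertical flow, of Euler characteristic $n\chi(F)-2k$. The closed $1$-forms that are positive on this flow form a convex set, so by Theorem \ref{thm_Thurston} their classes lie in one fibered cone. Thus $n\omega+k[E]$ lies in $\CC$ and has norm $n\|\omega\|+2k$. Letting $k\to\infty$ proves (3).
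\end{proof}

\section{Applications}\label{sec_app}

\subsection{Entropy and volume}\label{subsec_proofs}

The first proposition gives the upper bounds.

\begin{prop}\label{prop_upper}
Let $X\subset M$ be a link exterior with an economical triangulation by $t$ tetrahedra. Let $b_*$ be the least common multiple of the integers $b_i$ of Theorem \ref{thm_construction}, with $b_*=1$ if $I=\emptyset$. There is a constant $C(b_*)$, depending only on $b_*$, such that $\ell_g(M)\lesssim t/g$ for all $g\ge C(b_*)\,t$.
\end{prop}

\begin{proof}
Call an integer $n\ge2$ \emph{good} if $b_*$ divides $n$ and $n+1$ is prime. For a good $n$ and integers $1\le u_j\le n$ $(j\in J)$, consider the integral class
$$x=n\omega+\sum_{i\in I}\frac{na_i}{b_i}[E_i]+\sum_{j\in J}\bigl(u_j[E_j]+[E_j']\bigr)\ \in\ \CC.$$
Lemma \ref{lem_stair} gives the boundary of $x$ on each torus, and hence the number of boundary circles of the fiber. In the table, $\nu$ is the longitude given by that lemma.
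$$\begin{array}{c|c|c}
\text{torus}&\partial x&\text{number of circles}\\ \hline
p_i,\ q_i,\ r_i,\ r_i'\quad(i\in I)&\frac n{b_i}(b_i\mu+a_i\nu)&n/b_i\\
\text{an end of }z_j\quad(j\in J)&(n+1)\mu+u_j\nu&1\\
\text{an end of }z_j'\quad(j\in J)&(n+u_j)\mu+\nu&1
\end{array}$$
The second row uses that $n+1$ is prime. In particular $x$ is primitive. As $b_i\ge2$, Lemma \ref{lem_cap} applies. Capping off the fiber gives a pseudo-Anosov map $\psi$ of a closed surface with
\begin{equation}\label{eq_entropy}
\log\lambda(\psi)\le\ent(\omega)/n\lesssim1/n.
\end{equation}

The mapping torus $T_\psi$ is the Dehn filling of $Y$ along the boundary slopes of the fiber. On the torus of $p_i$ this slope is the preimage of $s_i$, by Theorem \ref{thm_construction}(2). By Lemma \ref{lem_stair}(1) the same is true on the torus of $q_i$. So $\psi\in\mathcal D_g(M)$ by Lemma \ref{lem_quotient}, where $g$ is the genus of the fiber.

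The norm is linear on $\overline\CC$, so
$$2g-2=\|x\|-\sum_{i\in I}\frac{4n}{b_i}-4t=n\kappa+2\sum_{j\in J}(u_j-1),\qquad\text{where}\quad\kappa=\|\omega\|+\sum_{i\in I}\frac{2a_i-4}{b_i}.$$
Each term of the last sum lies in $[-1,1]$, so \eqref{eq_chi} gives $0<\kappa\lesssim t$. As the $u_j$ vary, $2g-2$ takes every even value from $n\kappa$ to $n\kappa+2t(n-1)$. This range contains the interval $[n\kappa,(1+c)n\kappa]$ for a universal $c>0$.

By the prime number theorem for the progression $1\bmod b_*$, the ratio of consecutive good integers tends to $1$. So there is a good $n_0$, depending only on $b_*$, beyond which this ratio is less than $1+c$. Then every $g$ with $2g-2\ge n_0\kappa$ occurs. Finally $2g-2\le n(\kappa+2t)\lesssim nt$, and \eqref{eq_entropy} gives $\log\lambda(\psi)\lesssim t/g$.
\end{proof}

The second proposition is needed for the lower bound when $M$ is not hyperbolic.

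\begin{prop}\label{prop_lower}
If a link exterior $X\subset M$ has an economical triangulation by $t$ tetrahedra, then $\volt(M)\lesssim t$.
\end{prop}

\begin{proof}
Take the pair of Lemma \ref{lem_exist}. Let $S'$ be obtained from $\Sigma$ by removing only the holes $p_i,q_i$ for $i\in I$, and apply Lemma \ref{lem_twist} on $S'$. The pair remains uniform. No region contains two holes of $S'$, so $\phi$ is pseudo-Anosov on $S'$ by Proposition \ref{prop_criterion}. Its mapping torus $Y'$ is hyperbolic, and by the proof of Lemma \ref{lem_quotient} it is a $2$-fold cover of $X$ branched over a link $L$.

We may assume that $\iota$ is an isometry of $Y'$, so that its fixed set is a union of disjoint simple closed geodesics. The complement of such a union is hyperbolic \cite{Kojima,Sakai}. Hence so is its free quotient $X\setminus L$, whose interior is a link complement in $M$.

This manifold is also the complement of $L\cup\bigcup\gamma_i$ in $M_0$. Now $M_0$ is the union of $\lesssim t$ balls $B(W)$, glued along the regions and the disks bounded by $\alpha$ and $\beta$. The link meets each region in at most one point and each disk in two points. Triangulate the regions and the disks by patterns from a finite list, with these points as vertices. By uniformity, each ball with its tangle and its triangulated boundary belongs to a finite list. So $M_0$ has a triangulation with $\lesssim t$ tetrahedra that contains the link in its $1$-skeleton. After two barycentric subdivisions we get a triangulation of the link exterior with $\lesssim t$ tetrahedra. The hyperbolic volume is at most this number times the volume of the regular ideal tetrahedron \cite[Chapter 6]{Notes}.
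\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Proposition \ref{prop_economical} to a hyperbolic link complement of volume $\volt(M)$. It gives an economical triangulation with $t\lesssim\volt(M)$, and Proposition \ref{prop_upper} gives the upper bound.

Conversely, let $\psi\in\mathcal D_g(M)$ be pseudo-Anosov. Apply Proposition \ref{prop_economical} to $N=T_\psi$, and then Proposition \ref{prop_lower} and \eqref{eq_KM}. We obtain
$$\volt(M)\lesssim\vol(T_\psi)\le3\pi(2g-2)\log\lambda(\psi),$$
which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hyperbolic}]
Apply Proposition \ref{prop_economical} to $N=M$. By its last assertion and Theorem \ref{thm_construction}(2), the integers $b_i$ are bounded in terms of $\varepsilon$. So is $b_*$, and Proposition \ref{prop_upper} gives the upper bound. If $\psi\in\mathcal D_g(M)$ is pseudo-Anosov, then $T_\psi\to M$ has degree $2$. Comparing Gromov norms gives $\vol(T_\psi)\ge2\vol(M)$, and \eqref{eq_KM} gives the lower bound.
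\end{proof}

\begin{remark}
The threshold for $g$ cannot be bounded in terms of the volume alone. In a given genus there are only finitely many conjugacy classes of pseudo-Anosov maps below a given entropy. Their mapping tori have finitely many quotients by involutions, whereas infinitely many closed hyperbolic manifolds have volume less than $3$.
\end{remark}

\subsection{Open books}

We use two more results. The first is the finiteness theorem of Farb, Leininger and Margalit \cite{FLM}: if one takes all pseudo-Anosov maps with normalized entropy below a given bound and punctures the surfaces at the singular points, then only finitely many mapping tori occur.

The second is due to Long and Morton and to Fathi, in the form given in \cite[Section 2]{HKK}. Let $f$ be a mapping class of a compact surface, and let $c_1,c_2$ be essential curves that fill the surface and lie in different $f$-orbits. Then $\tw_{c_2}^e\tw_{c_1}^ef$ is pseudo-Anosov for all large $e$.

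\begin{proof}[Proof of Theorem \ref{thm_openbook}]
$(1)\Rightarrow(2)$. The map $\phi_n$ has at most $2|\chi(F_n)|$ interior singular points, so puncturing them at most triples the normalized entropy. By the finiteness theorem we may pass to a subsequence in which the punctured pages are fibers of one hyperbolic manifold $Y$, with classes $x_n$ in one fibered cone $\CC$. We have $\|x_n\|\to\infty$, while $\|x_n\|\ent(x_n)$ is bounded. By Theorem \ref{thm_Fried}(1) we may assume that $x_n/\|x_n\|$ converges to a point $x$ of the open cone $\CC$.

For each $n$, the manifold $M$ is obtained by filling the boundary tori $T_j$ of $Y$ along slopes $s_{n,j}$. Here $x_n(s_{n,j})$ is $0$ for a singular orbit and $\pm1$ for a component of the binding. After passing to a further subsequence, for each $j$ the slopes $s_{n,j}$ are either all equal or pairwise distinct. Let $Y'$ be obtained from $Y$ by filling the constant slopes. The class $x$ vanishes on these slopes, so it lies in the rational subspace $V=H^1(Y';\R)$ of $H^1(Y;\R)$. Hence $V\cap\CC$ contains integral classes. The fibration given by any such class extends to $Y'$.

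If $Y'$ is closed, then $M=Y'$ fibers. Suppose that the fiber of $Y'$ is a disk or an annulus. Then $Y'$ is a solid torus, $T^2\times[0,1]$, or the twisted $I$-bundle over the Klein bottle. In the first two cases $M$ is a lens space or $S^2\times S^1$. The third case cannot occur, since along a sequence of distinct fillings the fundamental groups are eventually finite, with orders tending to infinity.

In the remaining case, $\partial Y'\ne\emptyset$ and the fiber has negative Euler characteristic. We derive a contradiction. The geometric decomposition of $Y'$ consists of hyperbolic pieces and Seifert pieces with hyperbolic base orbifolds.

\medskip\noindent\textbf{Claim.} If $T_j\subset\partial Y'$ lies in a Seifert piece $P$ with regular fiber $h$, then the intersection number of $s_{n,j}$ and $h$ tends to infinity.

\medskip
Suppose that $x(h)=0$. Then some integral class $y\in V\cap\CC$ also vanishes on $h$. The kernel of $y$ in $\pi_1(Y')$ is free, being the fundamental group of a fiber with boundary. Its intersection with $\pi_1(P)$ has the normal subgroup $\langle h\rangle$, so it is cyclic. Then $\pi_1(P)$ is solvable, which is false. Hence $x(h)\ne0$. The slopes $s_{n,j}$ are distinct and converge projectively to the kernel of $x$ on $T_j$. This proves the claim.

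Let $n$ be large. By the hyperbolic Dehn surgery theorem, each hyperbolic piece that meets $\partial Y'$ remains hyperbolic after filling, and acquires closed geodesics whose lengths tend to zero. By the claim, each Seifert piece that meets $\partial Y'$ remains Seifert fibered over a hyperbolic orbifold, and acquires exceptional fibers whose orders tend to infinity. So the filled pieces form the geometric decomposition of $M$. That decomposition does not depend on $n$, and we have a contradiction.

$(2)\Rightarrow(1)$. If $M$ fibers, let $Y_0=M$ and let $\omega$ be the class of a connected fiber. If $M$ is a lens space, write it as the filling of $Y_0=T^2\times[0,1]$ along slopes $s_0,s_1$. In this case fiber $Y_0$ by annuli with core $\mu$, so that the class $\omega$ of the fiber is non-zero on $s_0$ and $s_1$. Choose $y_0,y_1\in H^1(T^2;\Z)$ with $y_j(s_j)=0$ and $y_0(\mu)=y_1(\mu)=c>0$. Then $y_0-y_1$ is Poincar\'e dual to a multiple of $\mu$. In the fibered case put $c=1$.

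Let $K\subset Y_0$ consist of four disjoint sections, two oriented upwards and two downwards. In the fibered case take them parallel, so that $K$ is null-homologous. In the lens space case, let one of them wind around the annulus so that $K$ and the curves dual to $y_0,y_1$ on the two boundary tori together bound. In both cases there is a class $\xi\in H^1(Y_0\setminus K;\Z)$ with value $\pm1$ on each meridian of $K$. In the lens space case it restricts to $y_j$ on $T^2\times\{j\}$.

We can make $Y_0\setminus K$ hyperbolic. In the fiber minus $K$, take two filling curves that bound twice punctured disks, one containing the first and second punctures, and the other the first and third. They lie in different orbits of the monodromy, so high powers of the twists about them make it pseudo-Anosov. These twists change neither $Y_0$ nor the homology classes of the sections.

For large $n$, the class $x_n=cn\omega+\xi$ lies in the fibered cone of $\omega$ in $Y_0\setminus K$. We have $\|x_n\|\to\infty$ and $\|x_n\|\ent(x_n)\to\|\omega\|\ent(\omega)$, and $x_n$ has value $\pm1$ on each meridian of $K$. In the fibered case these classes give the required open books, with binding $K$.

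In the lens space case, $x_n$ vanishes on the slope $s_j-n\omega(s_j)\mu$ of $T^2\times\{j\}$. These two slopes are the images of $s_0,s_1$ under a single automorphism of $T^2$, so filling along them gives $M$ again. The fibration extends over the filling to an open book of $M$ with binding $K$. For large $n$ it is pseudo-Anosov, by the hyperbolic Dehn surgery theorem. At most $2c$ boundary circles have been capped off, and capping does not increase the entropy. So these open books satisfy (1).
\end{proof}

\end{document}
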